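\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Equivariant cohomology of torus orbifolds with torsion]{Equivariant cohomology of torus orbifolds\\ in the presence of torsion}
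\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral equivariant cohomology groups of a $2n$-dimensional torus orbifold $X(Q,\lambda)$ at every prime $p\geq (n+2)/3$, with no assumption on its ordinary cohomology. When the faces of $Q$ are acyclic, the quotient by torsion is the weighted face ring at these primes. We then prove that this range of primes is optimal, even for projective toric orbifolds. It follows that the orbit spectral sequence of a toric variety need not degenerate over the integers.
\end{abstract}

\maketitle

\section{Introduction}

Orbifold singularities affect the integral equivariant cohomology of a half-dimensional torus action in two ways. The face ring, which gives the answer for manifolds~\cite{MP}, has to be replaced by a ring defined by divisibility conditions, and torsion may appear. The first effect is well understood when the second is absent. If a toric variety has no odd degree cohomology, then its equivariant cohomology is the ring of integral piecewise polynomials on its fan~\cite{BFR,Fr10}. Darby, Kuroki and Song~\cite[Theorem~4.11]{DKS} proved that the torus orbifold $X=X(Q,\lambda)$ of a characteristic pair satisfies
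\[
H^*_T(X)\,\cong\,\ZZ[\Gamma,\alpha]\qquad\text{provided that } H^{odd}(X)=0,
\]
where $\ZZ[\Gamma,\alpha]$ is the \emph{weighted face ring} of its orbifold torus graph. This hypothesis already fails for a quotient of $\CP^2$ by a group of order three. Criteria for it are studied in~\cite{BSS,BNSS,KMZ}, and it is still the hypothesis under which the isomorphism is used in recent work such as~\cite{SS}.

Without it there is a natural candidate for the answer. The polynomial rings $H^*(BT_x)$ of the isotropy groups form a graded coefficient system $\mc{A}$ on $Q$, and one may ask whether
\begin{equation}\label{eq_main}
H^k_T(X)\,\cong\,\bigoplus_{i+2q=k}H^i(Q;\mc{A}^q)\qquad\text{for all } k.
\end{equation}
If the faces of $Q$ are acyclic, then the terms with $i=0$ make up $\ZZ[\Gamma,\alpha]$ and the other terms are finite groups. Over $\QQ$, formulas of this kind hold for all toric varieties~\cite{BZ} and for diagrams of tori~\cite{So}. The power maps of the torus can be used to separate weights, as in Totaro's work~\cite{To}. Weber~\cite[Theorem~1.5]{We} showed in this way that a related spectral sequence for an $n$-dimensional toric variety degenerates modulo primes $p>\lceil n/2\rceil$. For ordinary cohomology, Franz~\cite{Fr06} conjectured that the analogue of~\eqref{eq_main} holds integrally for every toric variety; see also~\cite[Section~4.2]{So}.

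In this paper we find the exact range in which~\eqref{eq_main} is true. \emph{It holds at the prime $p$ for all $2n$-dimensional torus orbifolds $X(Q,\lambda)$ if and only if $n\leq 3p-2$} (Theorems~\ref{thm_main} and~\ref{thm_sharp}). When the faces of $Q$ are acyclic, we obtain an isomorphism of $H^*(BT)$-algebras
\begin{equation}\label{eq_modtors}
H^*_T(X)/\text{torsion}\,\cong\,\ZZ[\Gamma,\alpha]
\end{equation}
at the same primes. Both statements hold over $\ZZ$ if $n\leq 4$. For acyclic faces they also hold in every dimension if each local group has at most two generators. In these two situations the hypothesis of~\cite{DKS} turns out to be necessary as well as sufficient. The bound $n\leq 3p-2$ is also optimal for~\eqref{eq_modtors} when $p$ is odd. At the prime $2$ we show that~\eqref{eq_modtors} can fail for $n\geq 6$, and we do not decide the case $n=5$.

Section~\ref{sec_pp} introduces $\mc{A}$ and relates it to the weighted face ring. In Section~\ref{sec_finite} we filter the chains on the classifying spaces of subgroups of $T$, and show that the filtration splits naturally on $p$-groups of rank less than $p$. In Section~\ref{sec_main} we prove~\eqref{eq_main} by showing that these groups carry all of the classes on which the argument with weights gives no information. This is the step that improves $n/2$ to $n/3$.

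We turn to counterexamples in Section~\ref{sec_sharp}, where we construct projective toric orbifolds with a piecewise polynomial that does not come from equivariant cohomology. The polynomial is made from $p\times p$ determinants. This choice was suggested by the role of the $p$-th exterior power in Petrov's obstruction to decomposing the de~Rham complex~\cite{Pe}, although none of his results are used. In Section~\ref{sec_app} we apply the examples to disprove the conjecture of Franz.

Cohomology has integral coefficients unless others are shown. We write $T$ for an $n$-dimensional compact torus, $N=\Hom(S^1,T)$, and $\ZZ_p$ for the $p$-adic integers. A statement holds \emph{at $p$} if it holds after tensoring with $\ZZ_p$. The rank $\rk H$ of a finite abelian group is its least number of generators, and $[p]=\{1,\dots,p\}$.

\section{Torus orbifolds and piecewise polynomials}\label{sec_pp}

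Let $(Q,\lambda)$ be a \emph{characteristic pair}. Thus $Q$ is a compact $n$-dimensional manifold with faces, its facets $F_1,\dots,F_m$ are labelled by vectors $\lambda_i\in N$, and the labels of any facets with a common point are linearly independent. Let $T_i\subset T$ be the circle determined by $\lambda_i$. For $I\subset\{1,\dots,m\}$, let $T_I$ be the torus generated by the $T_i$ with $i\in I$, and put $N_I=\pi_1(T_I)\subset N$ and $Q_I=\bigcap_{i\in I}F_i$, with $Q_\emptyset=Q$. The torus orbifold $X=X(Q,\lambda)$ is obtained from $Q\times T$ by replacing the fibre over $x$ with $T/T_I$, where $I=\{i\mid x\in F_i\}$. Its \emph{local groups} are the finite groups
\[
G_I\,=\,\ker\Big(\prod_{i\in I}T_i\longrightarrow T\Big),\qquad Q_I\neq\emptyset.
\]
Every complete simplicial toric variety is of this form~\cite{Fr10}.

Triangulate $Q$ so that the facets are subcomplexes, and put $I(e)=\{i\mid e\subset F_i\}$ for each simplex $e$. A functor $\mc{F}$ from subsets of $\{1,\dots,m\}$ to chain complexes gives a cellular chain complex
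\[
C_*(Q;\mc{F})\,=\,\bigoplus_e \mc{F}(I(e))[\dim e].
\]
Dually, a contravariant functor gives a cochain complex. We apply this to
\[
\mc{A}^q(I)\,=\,H^{2q}(BT_I)\,=\,\Sym^q(N_I^*),
\]
and call the elements of $H^0(Q;\mc{A})$ \emph{piecewise polynomials}. The projection of the Borel construction $X_T$ to $Q$ has the Leray spectral sequence
\begin{equation}\label{eq_ss}
E_2^{i,2q}\,=\,H^i(Q;\mc{A}^q)\ \Longrightarrow\ H_T^{i+2q}(X).
\end{equation}
Its edge map $\rho\colon H^*_T(X)\to H^0(Q;\mc{A})$ is a homomorphism of $H^*(BT)$-algebras.

We call $Q$ \emph{face-acyclic} if all of its faces, including $Q$, are acyclic. Simple polytopes are examples. For a face $F$ we write $T_F$ for the isotropy group over its interior.

\begin{proposition}\label{prop_acyclic}
Suppose that $Q$ is face-acyclic.
\begin{enumerate}
\item $H^*(Q;\mc{A})$ is the cohomology of a complex
\begin{equation}\label{eq_AB}
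\bigoplus_{\dim F=0}H^*(BT_F)\longrightarrow\bigoplus_{\dim F=1}H^*(BT_F)\longrightarrow\cdots\longrightarrow\bigoplus_{\dim F=n}H^*(BT_F)
\end{equation}
of signed restriction maps, and $H^0(Q;\mc{A})\cong\ZZ[\Gamma,\alpha]$.
\item The groups $H^i(Q;\mc{A}^q)$ are finite for $i>0$, and $\ker\rho$ is the torsion subgroup of $H^*_T(X)$.
\item $H^{odd}(X)=0$ if and only if $H^i(Q;\mc{A})=0$ for all $i>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lefschetz duality, $H^*(F,\partial F)$ is a single copy of $\ZZ$ in degree $\dim F$. Filtering $Q$ by the dimension of faces gives~\eqref{eq_AB}. The kernel of the first map consists of the families of polynomials on the vertices that agree, along each edge $F$, modulo the primitive character vanishing on $T_F$. This is the graph cohomology $H^*_T(\Gamma,\alpha)$ of~\cite{DKS}, which is isomorphic to $\ZZ[\Gamma,\alpha]$ by~\cite[Theorem~3.6]{DKS}.

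(2) Over $\QQ$, the ring $\mc{A}(I(e))$ is a polynomial ring in the coordinates dual to the $\lambda_i$ with $i\in I(e)$. A monomial with support $J$ contributes the summand $C^*(Q_J;\QQ)$, and the components of $Q_J$ are acyclic. This proves finiteness. The second claim follows because $H^0(Q;\mc{A})$ is torsion free.

(3) The complex~\eqref{eq_AB}, augmented by $H^*_T(X)$, is the Atiyah--Bredon sequence of $X$. By~\eqref{eq_ss} it is exact precisely when the higher groups $H^i(Q;\mc{A})$ vanish. Franz and Puppe~\cite[Theorem~1.1]{FP} proved that, for a finite $T$-CW complex with connected isotropy groups, this sequence is exact if and only if $H^*_T(X)\to H^*(X)$ is surjective. Surjectivity holds if $H^{odd}(X)=0$. Conversely, exactness gives $H_T^{odd}(X)=0$, and hence $H^{odd}(X)=0$.
\end{proof}

\section{Finite subgroups of the torus}\label{sec_finite}

Fix a prime $p$. In this section and the next, chain complexes are taken over $R=\ZZ_{(p)}$ and lattices are tensored with $R$.

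\subsection{A filtration by weights}
For a closed subgroup $H\subset T$, the simplicial space $l\mapsto T/H\times T^l$ realises the Borel construction $(T/H)_T\simeq BH$. Let $C(H)$ be the total complex of its singular chains. Replacing the singular chain complex of each torus $T/H\times T^l$ by its canonical truncation $\tau_{\geq q}$ gives a subcomplex $W_q(H)$, which lies in degrees at least $q$. We obtain a filtration $C=W_0\supset W_1\supset\cdots$ that is functorial in $H$, and we put $\gr_q=W_q/W_{q+1}$.

Write $\Pi_H=\pi_1(T/H)$. The complex $\gr_q(H)$ is naturally quasi-isomorphic to the complex of $l\mapsto \bigwedge^q(\Pi_H\oplus N^l)$, shifted by $q$. Summed over $q$, this is the bar complex of the module $\bigwedge\Pi_H$ over the exterior algebra $\bigwedge N$. The Koszul resolution of $R$ therefore gives a natural quasi-isomorphism
\begin{equation}\label{eq_koszul}
\gr_q(H)\,\simeq\,\bigoplus_{s=0}^q\,{\textstyle\bigwedge^s}\Pi_H\otimes\Div^{q-s}N.
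\end{equation}
Here $\Div$ denotes divided powers, the $s$-th term has degree $2q-s$, and the differential is induced by $N\to\Pi_H$. In particular $\gr_0\simeq R$.

\begin{lemma}\label{lem_range}
Let $q\geq1$.
\begin{enumerate}
\item If $H$ is a torus, then the homology of $\gr_q(H)$ is $\Div^q\pi_1(H)=H_{2q}(BH;R)$, in degree $2q$.
\item If $H$ is a finite $p$-group of rank $r$, then the homology of $\gr_q(H)$ is torsion and lies in degrees $2q-r,\dots,2q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose bases in which $N\to\Pi_H$ is diagonal. The sum over $q$ of the complexes~\eqref{eq_koszul} is then a tensor product, with one factor for each basis element of $N$. A factor $R\xrightarrow{1}R$ is acyclic in positive weights, and a factor $R\to0$ gives a divided power algebra. This proves~(1). In each weight $j\geq1$, a factor $R\xrightarrow{p^a}R$ gives the same two-term complex in degrees $2j$ and $2j-1$. In case~(2) there are $r$ such factors with $a>0$. A product of $s$ of these two-term complexes, where $1\leq s\leq r$, of total weight $q$ has torsion homology in degrees $2q-s,\dots,2q-1$.
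\end{proof}

\subsection{Subgroups of small rank}
Let $\mc{H}$ be the poset of finite $p$-subgroups of $T$, and let $\mc{H}_{<p}$ consist of those of rank less than $p$. In the derived category of functors on $\mc{H}$ there are triangles
\[
W_{q+1}\longrightarrow W_q\longrightarrow\gr_q\xrightarrow{\ \delta_q\ }W_{q+1}[1].
\]
We have $\delta_0=0$, because the trivial subgroup gives a natural map $R\simeq C(1)\to C(H)$.

\begin{lemma}\label{lem_split}
For $q\geq1$, the morphism $\delta_q$ factors through a morphism $\delta_q'\colon\gr_q\to W_{q+p-1}[1]$ whose restriction to $\mc{H}_{<p}$ is zero.
\end{lemma}

\begin{proof}
Let $\kappa$ be a primitive root modulo $p$. The $\kappa$-th power maps of the tori $T/H\times T^l$ define a filtered endomorphism $\psi$ of $C$, which acts on $\gr_j$ as $\kappa^j$ in the derived category. Hence the endomorphism $\psi-\kappa^j$ of $W_j$ factors through $W_{j+1}$, and the endomorphism
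\[
\Psi\,=\,\prod_{j=q+1}^{q+p-2}(\psi-\kappa^j)
\]
of $W_{q+1}$ factors through $W_{q+p-1}$. Since $\delta_q$ commutes with $\psi$, the composite $\Psi\delta_q$ is $\delta_q$ multiplied by $\prod_j(\kappa^q-\kappa^j)$, a unit of $R$. This gives $\delta_q'$.

Now restrict to $\mc{H}_{<p}$ and represent $\delta_q'$ by a chain map out of a projective resolution of $\gr_q$. We construct a null-homotopy by induction on the order of $H$. The obstruction to extending it over $H$ lies in
\begin{equation}\label{eq_obstr}
\Hom_{D(R)}\big(A_H,\,W_{q+p-1}(H)[1]\big),
\end{equation}
where $A_H$ is the cone of $\hocolim_{H'\subsetneq H}\gr_q(H')\to\gr_q(H)$. For trivial $H$ it is acyclic, so let $r=\rk H\geq1$. The proper subgroups containing $pH$ are homotopy cofinal among all proper subgroups, because $H'+pH$ is the least one containing $H'$. They form a poset of dimension $r-1$. By Lemma~\ref{lem_range}, the homology of $A_H$ lies in degrees at most $2q-1+r$, while that of $W_{q+p-1}(H)[1]$ lies in degrees at least $2q+2p-1-r$. These bounds differ by $2(p-r)\geq2$. As $R$ is a principal ideal domain, \eqref{eq_obstr} vanishes.
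\end{proof}

\subsection{Cubes of subgroups}
The next estimate is proved by deletion and contraction, as in matroid theory.

\begin{lemma}\label{lem_cube}
Let $H_0\subset H$ be in $\mc{H}$, with $H/H_0$ elementary abelian of rank $r$ and generated by a finite family $(x_i)_{i\in I}$ of elements of $H$. For $J\subset I$ put $H_J=H_0+\langle x_j\mid j\in J\rangle$. If $q\geq1$, then the total complex $\bigoplus_J\gr_q(H_J)[\,|I|-|J|\,]$ of this cube has homology in degrees at most $2q-1+|I|-r$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $|I|>r$, choose $i$ such that the remaining elements still generate $H/H_0$. The total complex is the cone of a map from the complex for $(H_0,I\setminus i)$ to the complex for $(H_0+\langle x_i\rangle,I\setminus i)$. The corresponding ranks are $r$ and at least $r-1$, so the bound follows by induction.

Let $|I|=r$, say $I=\{1,\dots,r\}$. The case $r=0$ is Lemma~\ref{lem_range}. Otherwise, choose a basis $e_1,\dots,e_n$ of $\Pi_H$ whose images in $\Pi_H/\Pi_{H_0}=H/H_0$ are $x_1,\dots,x_r,0,\dots,0$. A basis of $\Pi_{H_J}$ is obtained by multiplying $e_j$ by $p$ for each $j\in I\setminus J$. The total complex of the cube $J\mapsto\bigwedge^s\Pi_{H_J}$ thus splits over the $s$-element subsets of the basis. A summand is acyclic unless its subset contains $e_1,\dots,e_r$, which requires $s\geq r$. In that case it is the $r$-th tensor power of $R\xrightarrow{p}R$, with homology in degrees at most $r-1$. The $s$-th term of~\eqref{eq_koszul} therefore contributes only in degrees at most $(2q-s)+(r-1)\leq 2q-1$.
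\end{proof}

\section{Equivariant cohomology of $X(Q,\lambda)$}\label{sec_main}

\subsection{Approximation by finite groups}
For $k\in\NN^m$, let $H_k\in\mc{H}$ be generated by the subgroups of order $p^{k_i}$ in the circles $T_i$. For a functor $\mc{F}$ from $\mc{H}$ to chain complexes, let
\[
\Kos_k(\mc{F})\,=\,\bigoplus_{J\subset\supp k}\mc{F}(H_{k-1_J})[\,|J|\,]
\]
be the total complex of the cube below $k$, where $1_J$ is the indicator vector of $J$. Lemma~\ref{lem_cube}, with $H=H_k$ and $H_0=pH_k$, shows that for $q\geq1$
\begin{equation}\label{eq_estimate}
H_j(\Kos_k(\gr_q))\,=\,0\qquad\text{if } j>2q-1+|\supp k|-\rk H_k.
\end{equation}

For a downward closed subset $\Omega\subset\NN^m$, define
\[
\mc{D}_\Omega(\mc{F})\,=\,\bigoplus_{k\in\Omega}C_*(Q_{\supp k})\otimes\Kos_k(\mc{F}).
\]
We regard the summand $(k,J)$ as the cube $[k-1_J,k]\subset\RR^m$ with coefficients at its lowest corner, and use the cellular differential. This is the tensor product differential, together with signed maps from $(k,J)$ to $(k-1_{\{i\}},J\setminus i)$ for $i\in J$ that are the identity on coefficients. The functor $\mc{D}_\Omega$ is exact and uses only the values $\mc{F}(H_k)$ with $k\in\Omega$. Filtering by $\sum k_i$ leaves the displayed summands as the graded pieces. We write $\mc{D}=\mc{D}_{\NN^m}$.

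The part of $\mc{D}(\mc{F})$ belonging to a simplex $e$ of $Q$ is an iterated mapping telescope. It computes the colimit of $\mc{F}(H_k)$ over all $k$ supported in $I(e)$. If $\mc{F}$ is defined on all closed subgroups, then the inclusions $H_k\subset T_{I(e)}$ give a map
\begin{equation}\label{eq_compare}
\mc{D}(\mc{F})\longrightarrow C_*(Q;\mc{F}(T_\bullet)).
\end{equation}

\begin{lemma}\label{lem_compare}
For $\mc{F}=\gr_q$ and $\mc{F}=W_q$, the map~\eqref{eq_compare} is an isomorphism on homology with $\FF_p$ coefficients. For $q\geq1$,
\[
H_{i+2q-1}(\mc{D}(\gr_q))\,\cong\,H_i(Q;\Div^qN_\bullet\otimes\QQ/R),
\]
and this group is Pontryagin dual to $H^i(Q;\mc{A}^q)\otimes\ZZ_p$.
\end{lemma}

\begin{proof}
The union of the $H_k$ with $\supp k\subset I$ is the $p$-power torsion of $T_I$. Thus the colimit of the $\Pi_{H_k}$ is $N+N_I\otimes\QQ$, and its map to $\Pi_{T_I}=N/N_I$ is an isomorphism modulo $p$. By~\eqref{eq_koszul} this proves the first claim for $\gr_q$. It follows for $W_q$ because the connectivity of $W_j$ tends to infinity. For $q\geq1$ the homology of $\mc{D}(\gr_q)$ is torsion, so
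\[
\mc{D}(\gr_q)\,\simeq\,\mc{D}(\gr_q)\otimes^L\QQ/R[-1]\,\simeq\,C_*(Q;\Div^qN_\bullet)\otimes\QQ/R\,[2q-1]
\]
by Lemma~\ref{lem_range}(1). Finally, $\Div^qN_I$ is dual to $\Sym^q(N_I^*)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm_main}
Let $X=X(Q,\lambda)$ be a $2n$-dimensional torus orbifold and $p$ a prime. Assume one of the following:
\begin{enumerate}
\item[(a)] $n\leq 3p-2$;
\item[(b)] $Q$ is face-acyclic and the $p$-part of each local group has rank at most $2p-2$;
\item[(c)] $H^i(Q;\mc{A})\otimes\ZZ_p=0$ for all $i\geq 2p-1$.
\end{enumerate}
Then, at $p$, the spectral sequence~\eqref{eq_ss} degenerates at $E_2$ and has no additive extension problems. In particular $\rho\otimes\ZZ_p$ is surjective, and
\[
H^k_T(X;\ZZ_p)\,\cong\,\bigoplus_{i+2q=k}H^i(Q;\mc{A}^q)\otimes\ZZ_p\qquad\text{for all } k.
\]
\end{theorem}

\begin{proof}
We first prove that $\mc{D}(\delta_q')=0$ for every $q\geq1$. By Lemma~\ref{lem_compare}, its target $\mc{D}(W_{q+p-1})[1]$ has homology in degrees at least $2q+2p-2$. The group in that lowest degree is $H_0(Q;\Div^{q+p-1}N_\bullet\otimes\QQ/R)$, which is divisible. Hence there is no non-zero morphism to this target from a complex $A$ with
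\begin{equation}\label{eq_small}
H_j(A)=0\qquad\text{for } j>2q+2p-3.
\end{equation}

In case~(c), the source $\mc{D}(\gr_q)$ satisfies~\eqref{eq_small} by Lemma~\ref{lem_compare}.

In case~(b), let $I=\supp k$ with $Q_I\neq\emptyset$. The group $H_k$ is the quotient of a $p$-group of rank $|I|$ by a subgroup of $G_I$, so $|I|-\rk H_k\leq 2p-2$. The components of $Q_I$ are acyclic. By~\eqref{eq_estimate}, each graded piece of $\mc{D}(\gr_q)$ satisfies~\eqref{eq_small}, and therefore so does $\mc{D}(\gr_q)$.

In case~(a), take $\Omega=\{k\mid \rk H_k<p\}$. Lemma~\ref{lem_split} gives $\mc{D}_\Omega(\delta_q')=0$, so $\mc{D}(\delta_q')$ factors through $A=\mc{D}(\gr_q)/\mc{D}_\Omega(\gr_q)$. The graded pieces of $A$ are indexed by those $k$ with $\rk H_k\geq p$. Put $I=\supp k$. Since $\dim Q_I\leq n-|I|$, the estimate~\eqref{eq_estimate} places the homology of such a piece in degrees at most
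\[
(n-|I|)+(2q-1+|I|-p)\,=\,2q-1+n-p\,\leq\,2q+2p-3.
\]
So $A$ satisfies~\eqref{eq_small}.

In every case $\mc{D}(\delta_q)=0$ for all $q\geq0$, and each triangle $\mc{D}(W_{q+1})\to\mc{D}(W_q)\to\mc{D}(\gr_q)$ splits. The derived functor of $\Hom(-,\ZZ_p)$ turns mod $p$ homology equivalences into quasi-isomorphisms. By Lemma~\ref{lem_compare}, the filtration of $C_*(Q;C(T_\bullet))$ by the $W_q$ therefore splits after this functor is applied. This complex computes the homology of $X_T$. By Lemma~\ref{lem_range}(1) we have $W_q(T_I)\simeq\tau_{\geq2q}C(T_I)$, so the filtration is the one that defines~\eqref{eq_ss}. The theorem follows.
\end{proof}

For face-acyclic $Q$ with $H^{odd}(X)=0$, condition~(c) holds at every prime by Proposition~\ref{prop_acyclic}, and we recover the isomorphism of~\cite{DKS}. In general we have the following.

\begin{corollary}\label{cor_face}
Let $Q$ be face-acyclic. Then $\rho$ induces an injective homomorphism of $H^*(BT)$-algebras
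\[
H^*_T(X)/\mathrm{torsion}\longrightarrow\ZZ[\Gamma,\alpha].
\]
Its cokernel is finite in each degree, and has $p$-torsion only if $p\leq(n+1)/3$.

Suppose further that $n\leq4$, or that every local group has rank at most two. Then this map is an isomorphism, and the torsion subgroup of $H^k_T(X)$ is the sum of the groups $H^i(Q;\mc{A}^q)$ with $i>0$ and $i+2q=k$. In this case $H^*_T(X)\cong\ZZ[\Gamma,\alpha]$ if and only if $H^{odd}(X)=0$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop_acyclic} with Theorem~\ref{thm_main}. Under the further assumption, (a) or~(b) holds at every prime.
\end{proof}

\section{Piecewise polynomials that do not lift}\label{sec_sharp}

We now show that the bound in Theorem~\ref{thm_main}(a) is optimal. We identify a simplicial fan $\Sigma$ with its poset of cones, and a cone $\sigma$ with its set of rays. A $k$-cochain on a poset, with values in a covariant functor $L$, assigns an element of $L_{\sigma_k}$ to each chain $\sigma_0<\dots<\sigma_k$. Such cochains have the usual cup product.

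\subsection{An obstruction}
For a homogeneous polynomial $f$ of degree $p$, let $\hat f(x_1,\dots,x_p)$ be the coefficient of $t_1\cdots t_p$ in $f(\sum t_ix_i)$. It is a multilinear form.

\begin{lemma}\label{lem_obstruction}
Let $X$ be the toric variety of a complete simplicial fan $\Sigma$. Suppose that $f\in H^0(Q;\mc{A}^p\otimes\FF_p)$ is the restriction of a class $\theta\in H^{2p}_T(X;\FF_p)$. Let $Z_0\subset Z$ be subposets of $\Sigma$, and let $a\in H^2(Z,Z_0;N_\bullet)$ satisfy $pa=0$. Then
\[
\hat f(a\cup\dots\cup a)\,=\,0\qquad\text{in } H^{2p}(Z,Z_0;\FF_p).
\]
\end{lemma}

\begin{proof}
We use a relative nerve in the sense of~\cite[Section~3.2.5]{Lu}. Let $\mc{E}$ be the simplicial set whose $k$-simplices consist of a chain $\sigma_0\leq\dots\leq\sigma_k$ in $\Sigma$ and a normalised $2$-cocycle $z$ on $\Delta^k$ with $z(i,j,l)\in N_{\sigma_l}$ for $i<j<l$. The part of $\mc{E}$ over the faces of $\sigma$ deformation retracts to $K(N_\sigma,2)$, by raising every $\sigma_i$ to $\sigma$. Hence $\mc{E}\simeq\hocolim_\sigma BT_\sigma$, and this is $X_T$ by~\cite[Section~2]{Fr10}. The zero cocycles form a copy of the contractible nerve of $\Sigma$, so we may regard $\theta$ as an element of $H^{2p}(\mc{E},\Sigma;\FF_p)$.

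Let $\mc{E}^p$ be the $p$-fold fibre product over $\Sigma$, with tautological cocycles $\iota_1,\dots,\iota_p$. For $J\subset[p]$, let $m_J\colon\mc{E}^p\to\mc{E}$ add the cocycles indexed by $J$. We claim that the cross-effect of $\theta$ is given by
\begin{equation}\label{eq_cross}
\sum_{J\subset[p]}(-1)^{p-|J|}m_J^*\theta\,=\,\hat f(\iota_1\cup\dots\cup\iota_p)\qquad\text{in } H^{2p}(\mc{E}^p,\Sigma;\FF_p).
\end{equation}
Let $\pi_i\colon\mc{E}^p\to\mc{E}^p$ replace the $i$-th cocycle by zero. Both sides of~\eqref{eq_cross} lie in the image of the idempotent $\prod_i(1-\pi_i^*)$, which acts on the spectral sequence of the homotopy colimit. On the cohomology of a fibre $K(N_\sigma,2)^p$, its image is zero below degree $2p$, and consists of the multilinear forms in degree $2p$. A class of degree $2p$ in its image is therefore determined by its restrictions to the fibres. Both sides of~\eqref{eq_cross} restrict to $\hat f$, which proves the claim.

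A cocycle representing $a$ defines a section $s_a\colon(Z,Z_0)\to(\mc{E},\Sigma)$. Cohomologous cocycles give homotopic maps of pairs. Pulling~\eqref{eq_cross} back along $(s_a,\dots,s_a)$ gives
\[
\hat f(a\cup\dots\cup a)\,=\,\sum_{j=0}^p(-1)^{p-j}\binom pj s_{ja}^*\theta\,=\,s_{pa}^*\theta+(-1)^ps_0^*\theta\,=\,0.\qedhere
\]
\end{proof}

\subsection{A coloured complex}\label{subsec_colours}
We treat two cases together:
\begin{enumerate}
\item[(i)] $p$ is odd and $n=3p-1$, or $p=2$ and $n=6$;
\item[(ii)] $p=2$ and $n=5$.
\end{enumerate}
In each case we need a closed oriented hypersurface $M\subset\RR^{n-p}$, together with mod $p$ cocycles $u$ of degree $n-1-2p$ and $\gamma$ of degree $p$, such that
\begin{equation}\label{eq_pairing}
\langle u\cup\gamma,[M]\rangle\,\neq\,0.
\end{equation}
In case~(ii) we take $M=S^2$, $u=1$ and $\gamma$ a generator.

In case~(i), let $d=n-2-2p$, and let $M_0$ be the $d$-fold suspension of the Moore complex $Y=S^1\cup_pe^2$. The mapping cylinder of the $p$-fold cover of the circle embeds in $\RR^3$, so $Y$ embeds in $\RR^4$ and $M_0$ embeds in $\RR^{d+4}\subset\RR^{n-p}$. Let $M$ be the boundary of a regular neighbourhood of $M_0$, triangulated so that the projection to $M_0$ has a simplicial approximation. Let $u$ be the pullback of a cocycle generating $H^{d+1}(M_0;\FF_p)$. The Mayer--Vietoris sequence of $S^{n-p}$ shows that $H^{d+2}(M_0;\FF_p)\to H^{d+2}(M;\FF_p)$ is injective, so the Bockstein $\beta u$ is non-zero. By Poincar\'e duality there is $\bar c\in H^{p-1}(M;\FF_p)$ with $\beta u\cup\bar c\neq0$. Since $M$ is oriented, $u\cup\beta\bar c=\pm\beta u\cup\bar c$. Choose an integral cochain $c$ lifting a cocycle for $\bar c$. Then $\gamma=\delta c/p$ satisfies~\eqref{eq_pairing}.

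For odd $p$ we have $d=p-3$, and we make these choices more carefully. Triangulate $M_0$ as the join of $d$ copies of $S^0$ with a barycentric subdivision of $Y$. Give the vertices of the $s$-th copy of $S^0$ \emph{type} $s$, and give the vertices of $Y$ types $p-2,p-1,p$ according to the dimension of the simplex that they subdivide. Pull the types back to $M$. Call a simplex \emph{full} if it has a vertex of each type $1,\dots,p-3$ and vertices of at least two of the other three types. We take the generator on $M_0$ to be the suspension of a cocycle on $Y$, so that $u$ is supported on full simplices. Order the vertices of $M$ compatibly with their types. For $p=2$ we take any order and call every non-empty simplex full.

Next let $\mc{S}$ be the poset of non-empty subsets of $[p]$, with the top element replaced by two incomparable copies $[p]_+$ and $[p]_-$. Its order complex is a $(p-1)$-sphere. Let $D$ be the order complex of $\{0<1\}\times\mc{S}$, with a cone attached along $\{1\}\times\mc{S}$ whose apex comes last in the order. This is a $p$-disc with boundary $\{0\}\times\mc{S}$. Each vertex has a \emph{level} $t\in\{0,1\}$ and a \emph{label} $\ell\subset[p]$, where the apex has level $1$ and label $[p]$.

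Triangulate $D\times M$ as a product of ordered complexes. Levels, labels and types are then weakly increasing along each simplex. We call a simplex full if its projection to $M$ is full. Let $\ep_1,\dots,\ep_p$ be the standard basis of $\ZZ^p$. For a vertex $v$ of level $t$ and label $\ell$, put
\[
\eta(v)\,=\,t\,\ep_{\min\ell}.
\]
We also define a \emph{colour} $w(v)\in\ZZ^p$. If $t=0$, then $w(v)=\ep_{\min\ell}$. If $t=1$, then $w(v)$ is given by the following rules, and is zero when none applies.
\begin{itemize}
\item If $p=2$ and $\ell=\{1,2\}$, then $w(v)=\ep_1-\ep_2$.
\item If $p$ is odd, $v$ has type $s\leq p-3$, and $s$ is an element of $\ell$ with a successor $s'$ in $\ell$, then $w(v)=\ep_s-\ep_{s'}$.
\item If $p$ is odd and $v$ has type $s\geq p-2$, let $\ell^+=\ell\cap\{p-2,p-1,p\}$. If $\ell^+=\{i<j\}$, then $w(v)=\ep_i-\ep_j$. If $\ell^+$ has three elements, then $w(v)=\ep_i-\ep_j$, where $\{i<j\}=\ell^+\setminus\{s\}$.
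\end{itemize}

\begin{lemma}\label{lem_span}
Let $\sigma\subset\sigma'$ be simplices of $D\times M$ with first vertices $v$ and $v'$. If $\sigma$ is full, then $\eta(v)-\eta(v')$ is an integral linear combination of the colours of $\sigma'$.
\end{lemma}

\begin{proof}
If $v$ has level $0$, then so does $v'$ and the difference is zero. Otherwise all vertices of $\sigma$ have level $1$. Let $U$ be the span of their colours. We claim that $\ep_i-\ep_j\in U$ whenever $i$ and $j$ belong to the label $\ell$ of $v$.

This is clear for $p=2$. For odd $p$, choose vertices $v_1<\dots<v_{p-1}$ of $\sigma$ such that $v_s$ has type $s$ for $s\leq p-3$ and the last two have distinct types greater than $p-3$. Their labels satisfy $\ell\subset\ell_1\subset\dots\subset\ell_{p-1}$. For $s\leq p-2$, let $U_s$ be spanned by the $\ep_i-\ep_j$ with $i,j\in\ell_s$ and $i,j\geq s$. The third rule shows that $U_{p-2}$ is contained in the span of $w(v_{p-2})$ and $w(v_{p-1})$. The second gives $U_s\subset\ZZ w(v_s)+U_{s+1}$ for $s\leq p-3$. Hence $U_1\subset U$, which proves the claim.

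The label $\ell'$ of $v'$ is contained in $\ell$, so $\ep_{\min\ell}-\ep_{\min\ell'}\in U$. This element is $\eta(v)-\eta(v')$ if $v'$ has level $1$, and $\eta(v)-\eta(v')-w(v')$ if $v'$ has level $0$.
\end{proof}

Let $B$ be the union of $D\times M$ with a cone on $\partial D\times M$, whose apex $*$ has colour $0$. Since $M$ is a two-sided hypersurface in $\RR^{n-p}$, the manifold $D\times M$ embeds in $S^{n-1}$. Collapsing its complement gives a map $S^{n-1}\to B$ of degree one.

\subsection{Construction of the fan}
The proof of the next lemma adapts the usual resolution algorithm for fans.

\begin{lemma}\label{lem_fan}
There are a projective simplicial fan $\Sigma$ in a lattice $N$ of rank $n$, rational generators $\mu_v$ of its rays, and a simplicial map $\phi\colon K\to B$ from its underlying sphere, homotopic to the collapse map, with the following property. For every cone $\sigma$, the map $x\mapsto\sum x_v\mu_v$ identifies
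\[
L_\sigma\,=\,\Big\{x\in\ZZ^\sigma\ \Big|\ \sum_{v\in\sigma}x_vw(\phi(v))\in p\ZZ^p\Big\}
\]
with a subgroup of $N_\sigma$ of finite index prime to $p$.
\end{lemma}

\begin{proof}
Let $y\mapsto\bar y$ be a surjection from $N'=\ZZ^n$ to $\FF_p^p$, with kernel $N$. A sufficiently fine iterated barycentric subdivision $K$ of the boundary of the $n$-simplex is polytopal and admits a simplicial approximation $\phi$ of the collapse map. Dilate a realising polytope about an interior origin and perturb its vertices. This gives vectors $\mu_v\in N'$ that span a projective fan and satisfy $\bar\mu_v\equiv w(\phi(v))$ modulo $p$. We identify $\ZZ^\sigma$ with the span of the $\mu_v$ for $v\in\sigma$, and write $\bar\sigma$ for its image in $\FF_p^p$. Then $L_\sigma=N\cap\ZZ^\sigma$.

For a maximal cone $\sigma$, the $p$-adic valuation of $[N:L_\sigma]$ is
\[
\nu(\sigma)\,=\,v_p[N':\ZZ^\sigma]+\dim\bar\sigma-p\,\geq\,0.
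\]
It suffices to make all of these numbers zero, since $N_\tau/L_\tau$ embeds in $N/L_\sigma$ for $\tau\subset\sigma$.

Suppose that $\nu(\sigma_0)>0$. There is then $x\in N\setminus\ZZ^{\sigma_0}$ with $px\in\ZZ^{\sigma_0}$. Its fractional part is a vector $y=\sum_{v\in\tau}y_v\mu_v\in N'$, where $\emptyset\neq\tau\subset\sigma_0$ and $y_v\in\{\frac1p,\dots,\frac{p-1}p\}$. Fix $v_0\in\tau$. Call a cone $\sigma$ \emph{bad} if $\sigma\supset\tau$ and $\bar y\in\bar\sigma$. In particular, $\sigma_0$ is bad.

Take a minimal bad cone $\sigma$, and choose integers $a_v\geq0$ with $\bar y+\sum_{v\in\sigma}a_v\bar\mu_v=0$. By minimality, $p\nmid a_v$ and $\bar\mu_v\notin\bar\tau$ for all $v\in\sigma\setminus\tau$. Perform the stellar subdivision of $\sigma$ at its interior point
\[
\mu\,=\,\mu_{v_0}+y+\sum_{v\in\sigma}a_v\mu_v,
\]
and let $\phi$ send the new vertex to $\phi(v_0)$. As $\bar\mu=\bar\mu_{v_0}$, the congruences are preserved. So are projectivity and the homotopy class of $\phi$.

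Each new maximal cone arises from a bad maximal cone $\sigma'\supset\sigma$ by replacing one generator $\mu_v$, with $v\in\sigma$, by $\mu$. This does not increase $\dim\bar\sigma'$. It multiplies $[N':\ZZ^{\sigma'}]$ by the coefficient of $\mu_v$ in $\mu$. If $v\in\tau$, this lowers the valuation by one. If $v\notin\tau$, the valuation is unchanged, and the number of generators with image outside $\bar\tau$ goes down by one. Only cones of the second kind contain $\tau$. Repeating the step with the same $\tau$ and $y$ therefore removes all bad cones after finitely many subdivisions.

Consider a resulting maximal cone inside an originally bad maximal cone. If it does not contain $\tau$, then the valuation of the index has dropped. If it contains $\tau$, then its image no longer contains $\bar y$, so the dimension of the image has dropped. In both cases $\nu$ is strictly smaller. The other maximal cones are unchanged. Thus finitely many rounds of this procedure make $\nu$ identically zero.
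\end{proof}

\subsection{The piecewise polynomial}
Let $\mc{P}\subset\Sigma$ consist of the cones $\sigma$ for which $\phi(\sigma)\setminus\{*\}$ is non-empty. This set is then a simplex of $D\times M$, and we write $\sigma_D$ and $\sigma_M$ for its projections. Let $\ell$ be the largest label in $\sigma_D$. Define $V_\sigma\subset\ZZ^p$ to be $\ZZ^\ell$ if $\sigma_D$ has a vertex of level $0$, and otherwise to be the sublattice of $\ZZ^\ell$ with coordinate sum zero. It contains the colours of $\phi(\sigma)$ and the differences between the values of $\eta$ on $\sigma_D$.

Let $\det_+$ be the $p$-linear form on $V_\sigma$ that is the determinant if $\sigma_D$ has both a vertex of level $0$ and a vertex labelled $[p]_+$, and is zero otherwise. If $\sigma$ meets this condition and a face $\tau\in\mc{P}$ does not, then $V_\tau$ has rank less than $p$. So these forms are compatible with restriction.

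Sending $v\in\sigma$ to $w(\phi(v))\otimes y$, where $y$ is the projection of $\phi(v)$ to $M$, or to zero if $\phi(v)=*$, defines a map $\ZZ^\sigma\to V_\sigma\otimes\ZZ^{\sigma_M}$. It takes $L_\sigma$ into
\[
\Lambda_\sigma\,=\,\Big\{(\xi_y)_{y\in\sigma_M}\in V_\sigma\otimes\ZZ^{\sigma_M}\ \Big|\ \sum_y\xi_y\in p\ZZ^p\Big\}.
\]
For a $(p-1)$-cochain $h$ on $\sigma_M$, put
\[
\Phi_h(\xi)\,=\,\sum_{y_1<\dots<y_p}h(y_1,\dots,y_p)\,{\det}_+(\xi_{y_1},\dots,\xi_{y_p}).
\]
For a coboundary we have
\[
\Phi_{\delta g}(\xi)\,=\,\sum_{y_2<\dots<y_p}g(y_2,\dots,y_p)\,{\det}_+\Big(\sum_y\xi_y,\,\xi_{y_2},\dots,\xi_{y_p}\Big).
\]
Since $\sigma_M$ is a simplex, it follows that $\Phi_h$ is divisible by $p$ in $\Sym^p(\Lambda_\sigma^*)$ whenever $h$ is a cocycle modulo $p$.

In case~(i) we put $f_\sigma=\frac1p\Phi_c$, which is thus an integral polynomial on $\Lambda_\sigma$. In case~(ii) we put $f_\sigma=\Phi_h$ modulo $2$, for any $h$ with $\delta h\equiv\gamma$ on $\sigma_M$. This does not depend on $h$. For $\sigma\notin\mc{P}$ we put $f_\sigma=0$. These polynomials are compatible with restriction to faces, and we pull them back to the $L_\sigma$. By Lemma~\ref{lem_fan} they define an element $f\in H^0(Q;\mc{A}^p\otimes\FF_p)$ for the toric variety $X$ of $\Sigma$. In case~(i), a multiple of $f$ by an integer prime to $p$ is the reduction of an integral piecewise polynomial.

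\begin{proposition}\label{prop_nolift}
The element $f$ is not the restriction of a class in $H^{2p}_T(X;\FF_p)$.
\end{proposition}

\begin{proof}
Let $\mc{P}_0\subset\mc{P}$ consist of the cones with $\sigma_D\subset\partial D$. Sending $\sigma$ to the first vertex of $\phi(\sigma)\setminus\{*\}$ defines a simplicial map from the order complex of the pair $(\mc{P},\mc{P}_0)$ to $(D\times M,\partial D\times M)$. We pull back cochains along this map, regarding them as alternating functions of vertices. The chains in $\mc{P}$ that are not contained in $\mc{P}_0$ are exactly the chains of simplices of $K$ whose largest member is not mapped into the cone. Since $\phi$ has degree one, a class that is non-zero on the fundamental class of $(D\times M,\partial D\times M)$ has non-zero pullback.

In this way $\eta$ becomes a $0$-cochain on $\mc{P}$, and $b=\delta\eta$ is a cocycle in $C^1(\mc{P},\mc{P}_0;V_\bullet)$. Let $Z\subset\mc{P}$ be the upward closed set of cones with $\sigma_M$ full, and put $Z_0=Z\cap\mc{P}_0$. By Lemma~\ref{lem_span}, the restriction of $b$ to $Z$ lifts along $\ZZ^\sigma\to\ZZ^p$, $v\mapsto w(\phi(v))$, to a cochain $\tilde b\in C^1(Z,Z_0;\ZZ^\bullet)$. Both $a=\delta\tilde b$ and $p\tilde b$ take values in $L_\bullet$. Hence $a$ defines a class in $H^2(Z,Z_0;L_\bullet)$ with $pa=0$. By Lemma~\ref{lem_obstruction}, it is enough to show that $\hat f(a\cup\dots\cup a)\neq0$. We may calculate this class using the image of $a$ in $H^2(Z,Z_0;\Lambda_\bullet)$.

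Let $y$ be the $0$-cochain that assigns to $\sigma$ the first vertex of $\sigma_M$, as an element of $\ZZ^{\sigma_M}$. The image of $\tilde b$ and the cochain $b\cup y$ both take values in $V_\sigma\otimes\ZZ^{\sigma_M}$ and have sum $b$. Their difference takes values in $\Lambda_\sigma$. So the image of $a$ is the class of $-b\cup\delta y$.

On decomposable tensors,
\[
\hat\Phi_h(x_1\otimes z_1,\dots,x_p\otimes z_p)\,=\,{\det}_+(x_1,\dots,x_p)\;h(z_1\wedge\dots\wedge z_p).
\]
If $z_i=y_i-y_{i-1}$ for vertices $y_0,\dots,y_p$, then the last factor is $\delta h(y_0,\dots,y_p)$. The definition of $f$ and the graded commutativity of the cup product now give
\[
\hat f(a\cup\dots\cup a)\,=\,\pm\,(\omega\cup\gamma)|_Z,\qquad\text{where }\omega={\det}_+(b\cup\dots\cup b).
\]

The cocycle $\omega$ is pulled back from the cochain on $(D,\partial D)$ whose value on a $p$-simplex is $\det_+$ of the successive differences of $\eta$. A non-zero value requires $\eta$ to take all of the values $0,\ep_1,\dots,\ep_p$. There is exactly one simplex with a non-zero value, namely
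\[
(0,\{p\})<(1,\{p\})<(1,\{p-1,p\})<\dots<(1,[p]_+),
\]
and the value is $\pm1$. By~\eqref{eq_pairing}, the class $u\cup\omega\cup\gamma$ is non-zero in $H^{n-1}(\mc{P},\mc{P}_0;\FF_p)$.

Finally, $u$ is supported on full simplices, so its pullback vanishes on every chain whose largest member is outside $Z$. As $Z$ is upward closed, the cup product with $u$ factors through the restriction $C^*(\mc{P},\mc{P}_0;\FF_p)\to C^*(Z,Z_0;\FF_p)$, by a map of complexes. Therefore $(\omega\cup\gamma)|_Z\neq0$.
\end{proof}

\begin{theorem}\label{thm_sharp}
For every prime $p$ and every $n\geq3p-1$, there is a projective simplicial toric variety $X$ of complex dimension $n$ for which~\eqref{eq_main} is false at $p$. If $(p,n)\neq(2,5)$, then $X$ can be chosen so that
\[
\rho\colon H^{2p}_T(X)\longrightarrow H^0(Q;\mc{A}^p)
\]
is not surjective at $p$. In particular, $\rho$ does not induce the isomorphism~\eqref{eq_modtors}.
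\end{theorem}

\begin{proof}
Take the variety of Proposition~\ref{prop_nolift}, using case~(i) unless $(p,n)=(2,5)$, and multiply it by copies of $\CP^1$ to reach dimension $n$. The pullback of $f$ still does not lift, as one sees by restricting to the first factor. The mod $p$ version of~\eqref{eq_ss} therefore has a non-zero differential, and
\begin{equation}\label{eq_defect}
\dim H^{2p}_T(X;\FF_p)\,<\,\sum_{i+2q=2p}\dim H^i(Q;\mc{A}^q\otimes\FF_p).
\end{equation}
If~\eqref{eq_main} held at $p$, the universal coefficient theorem would give equality. In case~(i) a unit multiple of $f$ is the reduction of an integral piecewise polynomial, which cannot lie in the image of $\rho\otimes\ZZ_p$.
\end{proof}

\begin{remark}
Payne~\cite{Pa} identified the integral piecewise polynomials on a fan with the equivariant operational Chow ring. Theorem~\ref{thm_sharp} shows that, even for projective toric orbifolds, this ring need not admit a map to $H^*_T(X)$ that is compatible with restriction to the fixed points. For $(p,n)=(2,5)$ the theorem shows that~\eqref{eq_main} can fail, but we do not know whether $\rho$ is always surjective for toric orbifolds of this dimension.
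\end{remark}

\section{An application: the orbit spectral sequence}\label{sec_app}

Filtering a complete toric variety by the dimension of its orbits gives the \emph{orbit spectral sequence}
\[
E_2^{a,b}\,=\,H^a\big(Q;{\textstyle\bigwedge^b}N_\bullet^\perp\big)\ \Longrightarrow\ H^{a+b}(X).
\]
It degenerates at $E_2$ over $\QQ$~\cite{To}, and over $\ZZ$ for smooth varieties~\cite{Fr06}. The conjecture of Franz mentioned in the introduction states that it degenerates over $\ZZ$, with no extension problems, for every toric variety.

\begin{corollary}
For every prime $p$ there is a projective simplicial toric variety whose orbit spectral sequence does not degenerate at $E_2$, either with coefficients in $\ZZ$ or with coefficients in $\FF_p$.
\end{corollary}

\begin{proof}
Let $X$ be the variety of case~(i), put $k=2p+1$, and form
\[
X'\,=\,X\times_T(S^{2k+1})^n.
\]
This is a bundle over $(\CP^k)^n$ with fibre $X$. It is a projective simplicial toric variety for the torus $(S^1)^{n(k+1)}$, which contains $T$ as the product of the diagonal circles. Its orbit space is $Q\times P$, where $P=(\Delta^k)^n$, and its isotropy lattice over the face indexed by $(I,J)$ is $N_I\oplus\ZZ^J$. We have $H^j(X')\cong H^j_T(X)$ for $j\leq2k$, with any coefficients.

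Take annihilators in the character lattice of the larger torus, with basis $(y_j)$. The restriction $N_I^\perp\to(\ZZ^J)^*$ is surjective, so $\bigwedge^b(N_I\oplus\ZZ^J)^\perp$ has the Koszul resolution with terms
\[
{\textstyle\bigwedge^{b-s}}N_I^\perp\otimes\ZZ[y_j\mid j\in J]_s,\qquad 0\leq s\leq b.
\]
Let $b\leq k$. The support of any monomial of degree at most $b$ indexes a non-empty, contractible face of $P$. Taking cochains on $P$ therefore replaces $\ZZ[y_j\mid j\in J]_s$, up to quasi-isomorphism, by the degree $s$ part of the polynomial ring in all of the $y_j$. The resulting Koszul complex has cohomology $\Sym^b(N_I^*)$, concentrated at $s=b$. All of this is natural in $I$, so the orbit spectral sequence of $X'$ has
\[
E_2^{a,b}\,\cong\,H^{a-b}(Q;\mc{A}^b)\qquad\text{for } b\leq k.
\]
The same holds with $\FF_p$ coefficients. Now~\eqref{eq_defect} shows that it does not degenerate over $\FF_p$.

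Over $\ZZ$, the terms of total degree $2p+1$ are finite by Proposition~\ref{prop_acyclic}. Since $\rho$ is not surjective in degree $2p$, some differential of~\eqref{eq_ss} into total degree $2p+1$ is non-zero. The order of $H^{2p+1}(X')\cong H_T^{2p+1}(X)$ is thus smaller than the product of the orders of the groups $E_2^{a,b}$ with $a+b=2p+1$. Hence the integral spectral sequence does not degenerate either.
\end{proof}

\end{document}
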